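\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Group determinants in few variables]
{Determinantal hypersurfaces and small generating sets of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group determinant of a finite group $G$ is a polynomial in $|G|$
variables. Frobenius proved that its irreducible factors correspond to the
irreducible representations of $G$, and Formanek and Sibley proved that it
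determines $G$. \v{C}u\v{c}kovi\'c, Stessin and Tchernev asked whether these
properties survive when only the variables of a suitable generating set are
kept. We show that they do for every finite group, with a generating set of
size $(\log|G|)^{O(1)}$. This is best possible up to the exponent. The main
step is the construction of a self-adjoint element of $\C[G]$ with
polylogarithmic support and simple spectrum in every irreducible
representation. For Coxeter groups of types $A$, $B$ and $D$ we also prove
that Frobenius' theorem holds with just the identity and the Coxeter
generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a subset of a finite group $G$ with $1\in T$, and let $\rho$ be a
finite dimensional complex representation of $G$. The homogeneous polynomial
\[
\cP_{T,\rho}=\det\Bigl(\,\sum_{t\in T}x_t\,\rho(t)\Bigr)
\]
defines a closed subscheme $D(T,\rho)$ of $\C\mathbb P^{|T|-1}$. It is called
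the \textbf{determinantal hypersurface}, or the \textbf{projective joint
spectrum} \cite{Y}, of the operators $\rho(t)$. For the left regular
representation $\lambda$ we write $D(T)$.

When $T=G$, the polynomial $\cP_{G,\lambda}$ is the group determinant.
Frobenius \cite{Fr} showed that the polynomials $\cP_{G,\rho}$, with $\rho$
irreducible, are irreducible and pairwise distinct. Thus the components of
$D(G)$ are indexed by the irreducible representations, and both the degree and
the multiplicity of a reduced component equal the dimension of its
representation. Formanek and Sibley \cite{FS} added that $D(G)$ determines $G$.

These theorems use one variable for each group element.
\v{C}u\v{c}kovi\'c, Stessin and Tchernev \cite{CST} asked whether a suitable
generating set could serve equally well, and they singled out three properties:
\begin{enumerate}
\item $D(T)$ determines $G$;
\item $D(T,\rho)$ determines $\rho$;
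\item $D(T,\rho)$ is reduced and irreducible whenever $\rho$ is irreducible.
\end{enumerate}
Taking for $T$ the identity and the Coxeter generators, they proved (1) for
finite Coxeter groups, (2) in types $A$, $B$, $D$ and $I$, and (3) for dihedral
groups. Liu and Wang \cite{LW} extended (2) to all finite Coxeter groups.
Versions of (2) for affine Coxeter groups and imprimitive reflection groups
appear in \cite{FLW,PS}. For arbitrary generating sets there are
counterexamples, see Klep and Vol\v{c}i\v{c} \cite{KV}. Irreducibility can be
restored by substituting large matrices for the variables \cite{HKV,KV}, and
Stessin and Yang \cite{SY} characterize irreducible tuples of matrices through
the determinants of extended tuples. We know of no earlier result that gives
(1)--(3) for all finite groups with a small set of group elements. Our main
theorem does this.

\begin{theorem}\label{T:main}
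There is an absolute constant $c$ such that every finite group $G\ne1$ has a
generating set $T$, with $1\in T=T^{-1}$ and
\[
|T|\le c\,(\log_2|G|)^c,
\]
for which the following hold.
\begin{enumerate}
\item Let $T'=(t')_{t\in T}$ be a family of elements of a finite group $G'$,
with $1'=1$. If $D(T)=D(T')$ as subschemes, then there is an isomorphism
$f:G\to G'$ such that either $f(t)=t'$ for all $t\in T$, or $f(t)=t'^{-1}$ for
all $t\in T$.
\item If $\rho_1,\rho_2$ are finite dimensional representations of $G$ and
$D(T,\rho_1)=D(T,\rho_2)$ as subschemes, then $\rho_1$ and $\rho_2$ are
equivalent.
\item If $\rho$ is irreducible, then $D(T,\rho)$ is reduced and irreducible.
\end{enumerate}
\end{theorem}

The group $(\mathbb Z/2)^n$ needs $\log_2|G|$ elements even for (2), so the
bound is optimal up to the value of $c$. The second alternative in (1) cannot
be avoided, because $\lambda(t^{-1})$ is the transpose of $\lambda(t)$.

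The hardest point is that the hypersurfaces are reduced. This amounts to the
following statement.

\begin{theorem}\label{T:simple}
There is an absolute constant $c$ such that, for every finite group $G\ne1$,
some self-adjoint element of $\C[G]$ supported on at most $c(\log_2|G|)^c$
group elements has simple spectrum in every irreducible representation of $G$.
\end{theorem}

The proof is probabilistic. It gives a large value of $c$, which we have not
tried to optimize. The classification of finite simple groups is used once, in
Lemma~\ref{L:subgroup}, and is not needed for solvable groups.

For the groups studied in \cite{CST}, a short separate argument settles (3)
for the Coxeter generators themselves. We do not treat the exceptional types.

\begin{theorem}\label{T:coxeter}
Let $G$ be a Coxeter group of type $A$, $B$ or $D$, and let $T$ consist of $1$
and the Coxeter generators. Then $D(T,\rho)$ is reduced and irreducible for
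every irreducible representation $\rho$ of $G$.
\end{theorem}

To prove Theorem~\ref{T:simple} we split multiple eigenvalues by successive
perturbations. Each perturbation is a long product of short random sums of
group elements. Such a product has large support, but it can be realized as a
Schur complement of an element of small support, provided the representation
space contains enough mutually orthogonal ``blocks'' that are themselves
described by few group elements. We obtain these blocks from a chain of
subgroups. Realizing products as Schur complements is the familiar
linearization trick, used for self-adjoint operators in the perturbation
gadgets of \cite{KKR}. Sparse random sums serve as substitutes for Gaussian
matrices in \cite{CDX}, and clusters of eigenvalues are split scale by scale
in \cite{DE}.

The paper is organized as follows. Section~\ref{S:prelim} fixes notation and
states the results we quote. Section~\ref{S:products} shows how a simple
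spectrum leads to irreducibility and to the recovery of representations.
Section~\ref{S:blocks} constructs the blocks, Section~\ref{S:random} estimates
the random products, and Section~\ref{S:split} uses them to split eigenvalues.
Theorems~\ref{T:main} and~\ref{T:simple} are proved in Section~\ref{S:proofs},
and Theorem~\ref{T:coxeter} in Section~\ref{S:coxeter}.

\section{Preliminaries}\label{S:prelim}

All groups are finite, and all representations are finite dimensional and
unitary. We write $\Irr G$ for the set of irreducible ones, up to equivalence.
The symbol $\|\cdot\|$ denotes the operator norm. An operator has \emph{simple
spectrum} if its characteristic polynomial has no multiple root.

We call $S\subseteq G$ \emph{symmetric} if $1\in S=S^{-1}$. We write $S^j$ for
the set of products of $j$ elements of $S$, and $\C S$ for the span of $S$ in
$\C[G]$. A symmetric set $S$ is a \emph{Frobenius set} if the polynomials
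$\cP_{S,\rho}$, $\rho\in\Irr G$, are irreducible and pairwise distinct. By
unique factorization, such a set has properties (2) and (3).

The polynomial $\cP_{S,\rho}$ is monic in the variable $x_1$ of the identity.
Hence it stays irreducible, or squarefree, when $S$ is enlarged. It is the
pullback, by a linear surjection, of the determinant on the space
$\rho(\C S)$, so the two factor in the same way. For symmetric $S$, it is
squarefree if and only if some element of $\rho(\C S)$ has simple spectrum, as
one sees from the discriminant in $x_1$. In that case the elements with simple
spectrum are open and dense among the self-adjoint ones.

Let $V$ be a Hilbert space of finite dimension, and let $L\subseteq\End V$ be
a subspace that contains $I$ and is closed under adjoints. By a \emph{factor}
of $\det|_L$ we mean a nonconstant polynomial divisor $F$ with $F(I)=1$. For
$a\in L$ the roots of $F(z-a)$ are among the eigenvalues of $a$. Their sum
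$\tau_F(a)$ is the linear term of $F(I+a)$, so it is linear in $a$. Let
$\mathcal C_F$ be the set of self-adjoint $a\in L$ for which all these roots
are positive. It contains the positive definite elements of $L$. Since $F$ is
hyperbolic with respect to $I$, G\aa rding's theorem applies.

\begin{theorem}[\cite{Ga}]\label{T:garding}
The set $\mathcal C_F$ is a convex cone, and it is a connected component of
$\{a\in L\mid a=a^*,\ F(a)\ne0\}$.
\end{theorem}

We also quote two probabilistic results and one on simple groups.

\begin{theorem}[\cite{AR,LR}]\label{T:AR}
For every group $J$ and $0<\varepsilon<1$ there is a list $s_1,\dots,s_q$ of
$q=O(\varepsilon^{-2}\log(2|J|))$ elements of $J$ such that
$\|q^{-1}\sum_i\pi(s_i)\|\le\varepsilon$ for all nontrivial $\pi\in\Irr J$.
\end{theorem}

\begin{theorem}[\cite{Tr}]\label{T:chernoff}
Let $b_i$ be independent random $N\times N$ matrices with $0\le b_i\le I$ and
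$\sum\E b_i=\mu I$. Then $\sum b_i\ge(\mu/2)I$ with probability at least
$1-Ne^{-\mu/8}$.
\end{theorem}

\begin{theorem}[\cite{LP}]\label{T:LP}
A simple group of Lie type in characteristic $p$ is a product of $25$ Sylow
$p$-subgroups.
\end{theorem}

\section{Joint spectra and products}\label{S:products}

The first lemma is a local form of Frobenius' observation that the factors of
the group determinant are multiplicative.

\begin{lemma}\label{L:mult}
Let $F$ be a factor of $\det|_L$, and suppose $a,b,ab\in L$. Then
$F(ab)=F(a)F(b)$. If also $ba\in L$, then $\tau_F(ab)=\tau_F(ba)$.
\end{lemma}

\begin{proof}
The polynomial $F\bigl((s+a)(t+b)\bigr)$ divides $\det(s+a)\det(t+b)$, so it
is a polynomial in $s$ times a polynomial in $t$. Its coefficients of
$t^{\deg F}$ and $s^{\deg F}$ are the monic polynomials $F(s+a)$ and $F(t+b)$.
Hence it equals $F(s+a)F(t+b)$, which gives the first claim. For the second,
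compare the coefficients of $st$ in
$F\bigl((I+sa)(I+tb)\bigr)=F\bigl((I+tb)(I+sa)\bigr)$.
\end{proof}

\begin{proposition}\label{P:irreducible}
Let $S$ be a symmetric generating set of $G$, and let $\rho\in\Irr G$. If
$\cP_{S,\rho}$ is squarefree, then $\cP_{S^2,\rho}$ is irreducible.
\end{proposition}

\begin{proof}
Let $\rho$ act on $V$, and suppose $\det=F_1F_2$ on $\rho(\C S^2)$, for two
factors $F_1,F_2$. Let $\mathcal O$ be the set of self-adjoint elements of
$\rho(\C S)$ with simple spectrum. It spans $\rho(\C S)$. Let $V_i$ be the sum
of the kernels of those $a\in\mathcal O$ for which $F_i(a)=0$.

Take $a_1,a_2\in\mathcal O$ with $F_i(a_i)=0$, and let $v_i$ be a unit vector
spanning $\ker a_i$. By Lemma~\ref{L:mult} both factors vanish at $a_1a_2$.
Thus $z^2$ divides $\det(z+a_1a_2)$, that is, $\tr\adj(a_1a_2)=0$. The
adjugate $\adj a_i$ is a nonzero multiple of the orthogonal projection onto
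$\C v_i$, and $\adj(a_1a_2)=\adj(a_2)\adj(a_1)$. Therefore
$|\langle v_1,v_2\rangle|^2=0$. This shows that $V_1\perp V_2$.

If $a\in\mathcal O$ has the eigenvalue $z$, then $z-a\in\mathcal O$, and $F_1$
or $F_2$ vanishes there. So $a$ has an eigenbasis contained in $V_1\cup V_2$,
with vectors in both spaces. It follows that $V_1$ is a nonzero proper
subspace invariant under all of $\mathcal O$. This contradicts the
irreducibility of $\rho$.
\end{proof}

For a subspace $U$ of an algebra, let $U^j$ be the span of the products of $j$
elements of $U$.

\begin{proposition}\label{P:transfer}
Let $S$ be symmetric, and let $\rho$ be a representation of $G$. Suppose that
the polynomials $\cP_{S,\pi}$, for the distinct irreducible constituents $\pi$
of $\rho$, are irreducible and pairwise distinct.
\begin{enumerate}
\item If $U$ is the span of the inverses of the invertible elements of
$\rho(\C S)$, then $U^3=\rho(\C[G])$.
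\item Let $A_s$, $s\in S$, be unitary operators on a finite dimensional space,
with $A_1=I$ and $A_{s^{-1}}=A_s^*$. Suppose that
$\det f\bigl((\rho(s))_s\bigr)=\det f\bigl((A_s)_s\bigr)$ for every
noncommutative polynomial $f$ of degree at most $8$. Then $\rho(s)\mapsto A_s$
extends to a trace preserving homomorphism on the algebra $\rho(\C[G])$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\rho(\C[G])\cong\bigoplus_\pi\End V_\pi$. Since
$\prod_\pi\cP_{S,\pi}$ is squarefree, some $a\in\C S$ has simple spectrum on
$\bigoplus V_\pi$. Its spectral idempotents $p_i$ are residues of
$(z-a)^{-1}$, so they lie in $U$. In suitable bases they are the diagonal
matrix units.

Let $i\ne j$ belong to the same $V_\pi$. It is enough to find an invertible
$b\in\rho(\C S)$ with $p_ib^{-1}p_j\ne0$. If there is none, the entry
$(\adj\pi(b))_{ij}$ vanishes identically on $\C S$. The adjugate of a singular
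matrix has rank at most one, so $(\adj\pi(b))_{ii}(\adj\pi(b))_{jj}$ vanishes
wherever $\cP_{S,\pi}$ does. Then the irreducible polynomial $\cP_{S,\pi}$
divides one of these two entries. This is impossible, since they have smaller
degree and do not vanish at $b=1$.

(2) Let $\mathbf L$ be the span of the pairs $(\rho(s),A_s)$, and let
$\mathbf U$ be the span of the inverses of its invertible elements. The space
$\mathbf U$ is closed under adjoints. It contains $\mathbf L$, as one sees by
differentiating $(1-za)^{-1}$ at $z=0$. For invertible
$a_1,\dots,a_8\in\mathbf L$, the two components of $z+a_1\cdots a_8$ have the
same determinant. Taking the logarithmic derivative at $z=0$, we find that the
two components of any element of $\mathbf U^8$ have the same trace.

In particular, $(0,x)\in\mathbf U^4$ forces $\tr x^*x=0$. So the first
projection $\mathbf U^4\to\rho(\C[G])$ is injective. By (1) it is already
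surjective on $\mathbf U^3$. Hence $\mathbf U^4=\mathbf U^3$. This space is
therefore an algebra, and it is the graph of the required homomorphism.
\end{proof}

\section{Subgroups and blocks}\label{S:blocks}

From here through Section~\ref{S:proofs} we set
$\ell=\max(\ell_0,\lceil\log_2|G|\rceil)$, where $\ell_0$ is a sufficiently
large absolute integer constant. Numerical inequalities that hold for all large
$\ell$ are used without comment, and all implied constants are absolute. An
irreducible representation of $G$ has dimension $N$ with $N^2\le2^\ell$. Put
\[
n=\ell^4,\qquad R=\ell^9,\qquad \eta=\ell^{-12},\qquad \delta=2^{-\ell^7}.
\]

The next lemma uses a Frattini argument. Related factorizations are studied in
\cite{GLMS}.

\begin{lemma}\label{L:subgroup}
There is a subgroup $K$ such that $G$ is a product of $26$ conjugates of $K$,
and $K$ has a chain of subgroups $1=K_0<K_1<\dots<K$ in which each member
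either has index at most $\ell$ in the next, or is normal of prime index in it.
\end{lemma}

\begin{proof}
Call a group \emph{good} if it has such a chain. Solvable groups are good, and
so are extensions of good groups by good groups. Permutation groups of degree
at most $\ell$ are good, by a chain of point stabilizers.

We may therefore factor out the solvable radical of $G$. The socle is then a
product $M=M_1\times\dots\times M_q$ of $q\le\ell$ nonabelian simple groups.
If $M_i$ is alternating, sporadic, or the Tits group, then it is a permutation
group of degree at most $\ell$, and we put $U_i=M_i$. Otherwise $M_i$ is of
Lie type. Fix one defining characteristic $p$ for each isomorphism type, and
let $U_i$ be a Sylow $p$-subgroup of $M_i$. Its normalizer in $M_i$ is a Borel
subgroup, which is solvable.

Let $U=\prod U_i$ and $K=N_G(U)$. Every $G$-conjugate of $U$ is an
$M$-conjugate, so $G=MK$. By Theorem~\ref{T:LP}, $M$ is a product of $25$
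conjugates of $U$. The group $K\cap M=\prod N_{M_i}(U_i)$ is good. Finally
$K/(K\cap M)\cong G/M$ permutes the $q$ factors, and the kernel of this action
embeds in the solvable group $\prod\operatorname{Out}(M_i)$. Thus $K$ is good.
\end{proof}

\begin{lemma}\label{L:interpolation}
Every subgroup $J\le G$ has a subset $\Sigma_J$ of size $\ell^{O(1)}$ with the
following property. Let $\Omega\subseteq\Irr J$ satisfy
$\sum_{\nu\in\Omega}(\dim\nu)^2\le R^{54}$, and let $x_\nu\in\End V_\nu$,
$\nu\in\Omega$, be contractions. Then there is $\tilde x\in\C\Sigma_J$ with
$\nu(\tilde x)=x_\nu$ for $\nu\in\Omega$, and $\|\pi(\tilde x)\|\le R^{-5}$ for
all other $\pi\in\Irr J$.
\end{lemma}

\begin{proof}
Take the list $s_1,\dots,s_q$ of Theorem~\ref{T:AR} with
$\varepsilon=R^{-60}$. For any tuple $x=(x_\nu)$ put $\|x\|=\max\|x_\nu\|$ and
\[
f_x(h)=\sum_{\nu\in\Omega}\dim\nu\cdot\tr\bigl(\nu(h)^{-1}x_\nu\bigr),
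\qquad
\Theta x=q^{-1}\sum_i f_x(s_i)\,s_i .
\]
By Schur orthogonality the mean of $f_x(h)\pi(h)$ over $J$ is $x_\pi$, where
$x_\pi=0$ for $\pi\notin\Omega$. The function $f_x$ is a sum of at most
$R^{54}$ matrix coefficients $\langle\bar\nu(h)y,y'\rangle$ with
$\|y\|\|y'\|\le\|x\|$. The means of $\bar\nu\otimes\pi$ over the list and over
$J$ differ by at most $\varepsilon$. Hence
$\|\pi(\Theta x)-x_\pi\|\le R^{-6}\|x\|$ for all $\pi$. So the linear map
$x\mapsto(\nu(\Theta x))_{\nu\in\Omega}$ has an inverse of norm at most $2$.
Apply this inverse to the given tuple, and then apply $\Theta$.
\end{proof}

We now construct the blocks $e_j$. They need not have small support, but on a
subspace $V'$ they are extremely close to operators $\tilde e_j$ that do.

\begin{proposition}\label{P:blocks}
There is a random symmetric set $\Sigma$, with
$\Sigma_G\subseteq\Sigma\subseteq G$ and $|\Sigma|\le\ell^{O(1)}$, that has the
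following property. Let $\rho\in\Irr G$ act on a space $V$ of dimension
$N\ge R^{27}$. With probability at least $1/2$ there are a subspace
$V'\subseteq V$ and operators $e_j,\tilde e_j$ $(0\le j\le n)$ and $Q$ on $V$
such that:
\begin{enumerate}
\item $0\le e_j\le I$, and the ranges of the $e_j$ are mutually orthogonal
subspaces of $V'$. Moreover $\tr e_j^4\ge\eta N$ for all $j$, and
$\rank e_0\le4\tr e_j^4$ for $j\ge1$.
\item $\tilde e_j\in\rho(\C\Sigma^2)$ is a self-adjoint contraction that
preserves $V'$. On $V'$ we have $0\le\tilde e_j-e_j\le\delta$, and on
$V'^\perp$ we have $\|\tilde e_j\|\le\eta$.
\item $Q\in\rho(\C\Sigma)$ is positive semidefinite, with kernel $V'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the chain of Lemma~\ref{L:subgroup}. It has at most $\ell$ steps. For
each step $H<H'$ that is normal of prime index $p$, fix $g\in H'\setminus H$
and choose $s\in\{0,\dots,p-1\}$ uniformly at random. Let $q=\ell^{26}$. Let
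$\Sigma$ be the smallest symmetric set containing all these elements $g^{st}$
with $|t|\le q$, the set $\Sigma_G$, and all the sets $\Sigma_{K_i}$.

\emph{Step 1: choosing a step of the chain.}
For $H\le G$, call $\mu\in\Irr H$ \emph{heavy} if its multiplicity in $V$ is
at least $N/R$. The dimensions of the heavy $\mu$ add up to at most $R$. Let
$V[H]$ be the sum of their isotypic components. Then $V[1]=V$, and
$V[H']\subseteq V[H]$ whenever $H\le H'$.

We claim that $V[K]$ has codimension at least $10^{-4}N$. Suppose not. Write
$G=K^{(1)}\cdots K^{(26)}$ with conjugates $K^{(i)}$ of $K$, and let $p_i$ be
the orthogonal projection onto $V[K^{(i)}]$. The products
$\prod_i\rho(k_i)p_i$, with $k_i\in K^{(i)}$, span a space $\mathcal W$ of
dimension at most $R^{52}$. Every $\rho(g)$ lies within Hilbert--Schmidt
distance $0.26\sqrt N$ of $\mathcal W$, so its projection to $\mathcal W$ has
squared norm at least $0.9N$. By Schur orthogonality, the mean of this squared
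norm over $G$ is $(\dim\mathcal W)/N\le N/R^2$. This contradiction proves the
claim. Consequently some step $H<H'$ of the chain satisfies
\begin{equation}\label{E:drop}
\dim V[H]-\dim V[H']\ge N/\ell^2.
\end{equation}

\emph{Step 2: the space $V'$.}
We define a subgroup $J$ and a set $\Omega\subseteq\Irr J$. The space $V'$
will be the sum of the corresponding isotypic components of $V$. We also define
a unitary operator $v$ on $V'$.

If $[H':H]\le R$, let $J=H'$, and let $\Omega$ consist of the constituents of
$V|_{H'}$ that lie over a heavy $\mu\in\Irr H$. By Frobenius reciprocity their
dimensions add up to at most $R^2$. In this case put $v=I$, $g=1$ and $s=0$.

Otherwise $H$ is normal in $H'$ of prime index $p>R$, and $g,s$ were chosen
above. Let $J=H$, and let $\Omega$ be the set of heavy $\mu\in\Irr H$. The
group $H'/H$ permutes $\Omega$, and $|\Omega|<p$, so it fixes each $\mu$. As
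$H'/H$ is cyclic, $\mu$ extends to a representation $\tilde\mu$ of $H'$. Its
isotypic component is $\tilde\mu\otimes\theta_\mu$ for a representation
$\theta_\mu$ of $H'/H$. Put $v=\bigoplus_\mu I\otimes\theta_\mu(g)$, so that
$v^p=I$.

In both cases $V'$ is $H'$-invariant and contains $V[H]$, and
Lemma~\ref{L:interpolation} applies to $\Omega$. Let $\mathcal A$ be the image
of $\C[J]$ in $\End V'$. The operator $v$ commutes with $\mathcal A$, and for
each $t$ the power $v^t$ is a unitary element of $\mathcal A$ times
$\rho(g^t)|_{V'}$. Write the identity of $\mathcal A$ as a sum of minimal
orthogonal projections $f_\alpha$. The joint eigenspaces of $v$ and the
$f_\alpha$ refine the $H'$-isotypic decomposition of $V'$. Those lying in the
component of $\nu\in\Irr H'$ have dimension equal to the multiplicity of
$\nu$. Call a joint eigenspace \emph{light} if its dimension is less than
$N/R$. By \eqref{E:drop} the light ones have total dimension at least
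$N/\ell^2$.

\emph{Step 3: a unitary operator with spread spectrum.}
Let $u=v^s\sum_\alpha\omega_\alpha f_\alpha$, where the $\omega_\alpha$ are
independent and uniform on the unit circle. Divide the circle into $R$ equal
half-open arcs. The eigenvalues of $u$ on two different joint eigenspaces fall
in the same arc with probability at most $3/R$. Indeed, for different $\alpha$
they are independent and uniform. For equal $\alpha$ their ratio is a uniform
$p$th root of unity, and $p>R$.

For an arc $A$, let $\sigma(A)N$ be the total dimension of the light spaces
whose eigenvalue lies in $A$. Then $\E\sum_A\sigma(A)^2\le1/R+3/R$. So, with
probability at least $1/2$ over $s$, we can fix the $\omega_\alpha$ so that
$\sum_A\sigma(A)^2\le8/R$. The arcs with $\sigma(A)\ge1/(2R\ell^2)$ have total
$\sigma$-mass at least $1/(2\ell^2)$. By the Cauchy--Schwarz inequality there
are at least $R/(32\ell^4)>25n$ of them.

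Let $w(A)\ge\sigma(A)N$ be the dimension of the full spectral subspace of $u$
for $A$. Mark the $5n$ arcs with the largest $w$. Among them choose
$A_1,\dots,A_n$ at mutual cyclic distance at least $3$. Choose $A_0$ at
distance at least $3$ from all marked arcs, with
$\sigma(A_0)\ge1/(2R\ell^2)$. Let $A_j^+$ be the union of $A_j$ and its two
neighbors. The sets $A_j^+$ are disjoint, and
\begin{equation}\label{E:arcs}
w(A_j)\ge N/(2\ell^{11})\quad(j\ge0),
\qquad
w(A_0^+)\le3w(A_j)\quad(j\ge1).
\end{equation}

\emph{Step 4: the operators.}
Take the indicator function of the arc concentric with $A_j$ and twice as
long. Let $\psi_j$ be its convolution with the probability density
proportional to $\cos^{2q}(\vartheta/2)$. The mean of $\cos^{2q}(\vartheta/2)$
is at least $1/(2q+1)$. So this density gives the region
$\pi/R\le|\vartheta|\le\pi$ a mass of at most
$(2q+1)e^{-q\pi^2/(4R^2)}\le\delta$. Thus $\psi_j$ is a trigonometric
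polynomial of degree at most $q$ with values in $[0,1]$. It is at least
$1-\delta$ on $A_j$, and at most $\delta$ outside $A_j^+$.

Let $e_j$ be $(\psi_j\mathbf 1_{A_j^+})(u)$ on $V'$ and zero on $V'^\perp$.
Then $\tr e_j^4\ge\frac34w(A_j)$, and (1) follows from \eqref{E:arcs}.

Write $u^t=x_t\,\rho(g^{st})|_{V'}$ with $x_t\in\mathcal A$ unitary, and lift
$x_t$ to $\tilde x_t\in\C\Sigma_J$ by Lemma~\ref{L:interpolation}. Let
$\tilde e_j$ be the self-adjoint part of
$\sum_{|t|\le q}\widehat{\psi_j}(t)\,\rho(\tilde x_tg^{st})$. It preserves $V'$
and equals $\psi_j(u)$ there. On $V'^\perp$ its norm is at most
$(2q+1)R^{-5}\le\eta$. This proves (2). For (3), let $Q$ be the self-adjoint
part of $I-\rho(\tilde x_0)$.
\end{proof}

\section{Random products}\label{S:random}

In this section and the next, $\rho$, $V$, $N$ and the $e_j$ are as in
Proposition~\ref{P:blocks}. Put
\[
k=\ell^{25},\qquad\gamma=2^{-\ell^2}.
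\]
A \emph{random sum} is the contraction $Y=k^{-1}\sum_{i=1}^kz_i\rho(g_i)$,
where the $g_i$ are uniform in $G$, the $z_i$ are uniform on the unit circle,
and all are independent. We state the results for the blocks
$e_1,\dots,e_{\ell-1}$. They hold equally for any $\ell-1$ of
$e_1,\dots,e_n$. For independent random sums $Y_1,\dots,Y_\ell$ set
\[
W=Y_\ell\,e_{\ell-1}^2\,Y_{\ell-1}\cdots Y_2\,e_1^2\,Y_1 .
\]

\begin{lemma}\label{L:product}
Let $P_1,P_2$ be orthogonal projections of the same rank $d$, where
$1\le d\le\rank e_0$. The expected number of singular values of $P_1WP_2$ that
are at least $\gamma$ is at least $d/(1000\ell)$.
\end{lemma}

\begin{proof}
Let $Z=\sqrt k\,Y$ for a random sum $Y$, and let $A,C\ge0$ be fixed operators.
Write $A^g=\rho(g)A\rho(g)^{-1}$, with $g$ uniform in $G$. By Schur's lemma,
$\E\,ZAZ^*=\E A^g=(\tr A/N)I$. In a fourth moment, averaging over the phases
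leaves two pairings of distinct indices, together with the terms in which all
four indices agree. Schur orthogonality evaluates the two pairings and gives
\begin{align}
\E(\tr CZAZ^*)^2&\le\frac{(\tr A)^2(\tr C)^2+\tr A^2\tr C^2}{N^2}
 +\frac{\E(\tr CA^g)^2}{k},\label{E:m1}\\
\E\tr\bigl((CZAZ^*)^2\bigr)&\le\frac{(\tr A)^2\tr C^2+\tr A^2(\tr C)^2}{N^2}
 +\frac{\E\tr\bigl((CA^g)^2\bigr)}{k}.\label{E:m2}
\end{align}
(Equality holds if the first fractions are multiplied by $1-1/k$.)

Put $Z_j=\sqrt k\,Y_j$ and $A_0=P_2$. Define
$A_j=e_j^2Z_jA_{j-1}Z_j^*e_j^2$ for $j<\ell$, and
$A_\ell=Z_\ell A_{\ell-1}Z_\ell^*$. Let $\eta_j=\tr e_j^4/N$ and
$\pi_j=\eta_1\cdots\eta_j$. We have
\begin{equation}\label{E:sizes}
1/k\le\eta_j^2/\ell,\qquad \eta_jN\ge\ell,\qquad d\le4\eta_jN .
\end{equation}
For $j<\ell$ let $\alpha_j=\pi_j^{-2}\,\E(\tr A_j)^2$ and
$\beta_j=\pi_j^{-2}\,\E\tr A_j^2$. Thus $\alpha_0=d^2$, $\beta_0=d$ and
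$\beta_j\le\alpha_j$. Taking $C=e_j^4$ in \eqref{E:m1} and \eqref{E:m2} gives
\[
\alpha_j\le\Bigl(1+\frac1\ell\Bigr)\alpha_{j-1}+\frac{\beta_{j-1}}{\eta_jN},
\qquad
\beta_j\le\Bigl(1+\frac1\ell\Bigr)\beta_{j-1}+\frac{\alpha_{j-1}}{\eta_jN}.
\]
The first inequality yields $\alpha_j\le(1+2/\ell)^jd^2\le8d^2$. The second
then yields $\beta_j\le(1+1/\ell)\beta_{j-1}+32d$, so $\beta_j\le96\ell d$.

Let $\Theta_j$ be the supremum of $\E\tr\bigl((CA_j)^2\bigr)$ over all fixed
$C$ with $0\le C\le I$ and $\rank C\le d$. This class of operators is
preserved by $C\mapsto e_j^2Ce_j^2$ and by unitary conjugation. Hence
\eqref{E:m2} gives
\[
\Theta_j\le104\,\ell d^3\pi_{j-1}^2/N^2+\Theta_{j-1}/k
\qquad(1\le j\le\ell),
\]
and $\Theta_0\le d$. By \eqref{E:sizes} we have
$\pi_{j-1}^2k^{j-\ell}\le\pi_{\ell-1}^2\ell^{\,j-\ell}$, and also
$k^{-\ell}\le\pi_{\ell-1}^2\ell^{-\ell}\le\pi_{\ell-1}^2/N^2$. Summing the
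recursion, we obtain
\[
\Theta_\ell\le209\,\ell d\mu^2,\qquad\text{where }\mu=d\pi_{\ell-1}/N .
\]

Let $\xi$ be chosen uniformly among the $d$ eigenvalues of $P_1A_\ell P_1$ on
the range of $P_1$. Then $\E\xi=\mu$ and $\E\xi^2\le209\ell\mu^2$. By the
Paley--Zygmund inequality, $\xi\ge\mu/2$ with probability at least
$1/(836\ell)$. The squared singular values of $P_1WP_2$ are the numbers
$k^{-\ell}\xi$, and $k^{-\ell}\mu/2\ge\ell^{-37\ell}/(2N)\ge\gamma^2$.
\end{proof}

\section{Splitting eigenvalues}\label{S:split}

Put $\zeta=\gamma^2$, $\theta=\zeta^\ell$ and $\kappa=\theta^2=2^{-4\ell^3}$.
With the blocks and random sums above, define
\begin{equation}\label{E:gadget}
\begin{gathered}
\Gamma=\zeta\sum_{j=2}^{\ell-1}\bigl(e_jY_je_{j-1}+e_{j-1}Y_j^*e_j\bigr),
\qquad
E=e_1Y_1+e_{\ell-1}Y_\ell^*,\\
X=-E^*(I-\Gamma)^{-1}E .
\end{gathered}
\end{equation}
The blocks have orthogonal ranges, so $\|\Gamma\|\le2\zeta$. The operator $X$
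is self-adjoint, and $\|X\|\le8$.

For $|\omega|=1$, let $X(\omega)$ be obtained from $X$ by replacing $Y_1$ with
$\omega Y_1$. It has the same distribution as $X$, and
\begin{equation}\label{E:fourier}
\frac13\sum_{\omega^3=1}\bar\omega X(\omega)=-W',
\qquad\text{where }W'=Y_\ell\,e_{\ell-1}(I-\Gamma)^{-1}e_1Y_1 .
\end{equation}
In the Neumann series for $W'$, the terms of order less than $\ell-2$ vanish,
and the term of order $\ell-2$ is $\zeta^{\ell-2}W$. The remainder has norm at
most $2(2\zeta)^{\ell-1}\le\zeta^{\ell-2}\gamma/2$. Therefore
Lemma~\ref{L:product} holds with $W'$ and $\theta$ in place of $W$ and
$\gamma$.

Let $V_0$ be the range of $e_0$. From now on $X$ stands for its compression to
$V_0$. Given a self-adjoint operator $H$ on $V_0$, list its eigenvalues in
increasing order, with multiplicity. Cut the list at every gap of length at
least $s$, and call the resulting sets of indices the \emph{$s$-clusters}. Let
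$\Phi_s(H)=\sum d(d-1)$, where $d$ runs over the sizes of the $s$-clusters.

\begin{lemma}\label{L:split}
For every fixed self-adjoint $H$ on $V_0$ and every $s>0$,
\[
\E\,\Phi_{\kappa^2s}(H+\kappa sX)\le\Bigl(1-\frac1{9000\ell}\Bigr)\Phi_s(H).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\kappa s$. By Weyl's inequality the perturbation moves each
eigenvalue by at most $8\varepsilon$, so the new clusters refine the old ones.
Fix an old cluster of size $d\ge2$, with spectral projection $P$. Let $d-t$ be
the size of the largest new cluster inside it. The new clusters inside it
contribute at most $d(d-t-1)\le(1-t/d)\,d(d-1)$. So it suffices to show that
$\E t\ge d/(9000\ell)$.

Let $z$ be an eigenvalue in the largest new cluster, and let $v$ be a unit
vector in the spectral subspace of that cluster. Then
$\|(H+\varepsilon X-z)v\|\le N\kappa\varepsilon$, and so
$\|(H-z)v\|\le9\varepsilon$. The eigenvalues of $H$ outside the old cluster
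are at distance at least $s/2$ from $z$. Hence $\|(I-P)v\|\le18\kappa$, and
\[
\|P(H+\varepsilon X-z)Pv\|\le(N+144)\kappa\varepsilon
<\theta\varepsilon\|Pv\|.
\]
Thus $P(H+\varepsilon X-z)P$ has norm less than $\theta\varepsilon$ on a
subspace of codimension $t$ in the range of $P$.

Apply this to the three operators $X(\omega)$ with $\omega^3=1$, and call the
resulting codimensions $t_\omega$. Multiply by $\bar\omega/3$ and add. The
operator $H$ cancels, and by \eqref{E:fourier} there is a scalar $z'$ such
that $P(W'-z')P$ has norm less than $\theta$ on a subspace of codimension at
most $\sum t_\omega$ in the range of $P$.

Let $P_1,P_2\le P$ be mutually orthogonal projections of rank
$\lfloor d/2\rfloor\ge d/3$, chosen depending only on $H$. Since
$P_1(W'-z')P_2=P_1W'P_2$, this operator has at most $\sum t_\omega$ singular
values that are at least $\theta$. Lemma~\ref{L:product} now gives
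$3\,\E t\ge d/(3000\ell)$.
\end{proof}

Let $r=\ell^3$. Since $r(\ell-1)\le n$, we can form $r$ independent triples
$\Gamma_i,E_i,X_i$ as in \eqref{E:gadget}, using disjoint sets of blocks. Put
$\varepsilon_i=\kappa^{2i-1}$ and
\begin{equation}\label{E:B}
B=\sum_{i=1}^r\Bigl(-\Gamma_i+\sqrt{\varepsilon_i}\,(E_ie_0+e_0E_i^*)\Bigr).
\end{equation}
This is a sum of $2r\ell$ terms. Each has the form $e_jYe_{j'}$ or
$e_jY^*e_{j'}$, with a coefficient of modulus at most $\zeta$. In particular
$\|B\|\le1/2$.

\begin{proposition}\label{P:gap}
With probability at least $3/4$, the nonzero eigenvalues of
$e_0(I+B)^{-1}e_0$ are simple, and their reciprocals differ pairwise by at
least $2^{-8\ell^6}$.
\end{proposition}

\begin{proof}
The operators $\Gamma_i$ act on mutually orthogonal subspaces of $V_0^\perp$,
and $E_ie_0$ maps $V_0$ into the $i$th of them. By the Schur complement
formula, the compression of $(I+B)^{-1}$ to $V_0$ is the inverse of
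$I+\sum_i\varepsilon_ie_0X_ie_0$. So $e_0(I+B)^{-1}e_0$ vanishes on
$V_0^\perp$, and on $V_0$ it is the inverse of
\[
H=(e_0|_{V_0})^{-2}+\varepsilon_1X_1+\dots+\varepsilon_rX_r .
\]
Apply Lemma~\ref{L:split} successively with $s=1,\kappa^2,\kappa^4,\dots$,
conditioning each time on the earlier $X_i$. This gives
$\E\,\Phi_{\kappa^{2r}}(H)\le N^2e^{-\ell^2/9000}\le1/4$. Hence
$\Phi_{\kappa^{2r}}(H)=0$ with probability at least $3/4$. Finally,
$\kappa^{2r}=2^{-8\ell^6}$.
\end{proof}

\section{The proofs of Theorems~\ref{T:main} and~\ref{T:simple}}
\label{S:proofs}

Proposition~\ref{P:gap} concerns only a small part of the spectrum. To
conclude, we show that every component of the hypersurface passes through that
part.

\begin{proof}[Proof of Theorem~\ref{T:simple}]
Enlarge the set $\Sigma$ of Proposition~\ref{P:blocks} by $(r\ell+1)k$ further
independent uniform elements of $G$ and their inverses. We claim that for each
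$\rho\in\Irr G$ the polynomial $\cP_{\Sigma^6,\rho}$ is squarefree with
probability at least $1/4$. The theorem follows from the claim. Indeed, let
$S$ be the union of $3\ell$ independent copies of $\Sigma^6$. Since
$2^\ell(3/4)^{3\ell}<1$, with positive probability $\cP_{S,\rho}$ is squarefree
for all $\rho\in\Irr G$. A generic self-adjoint element of $\C S$ then has the
required property.

If $N=\dim\rho<R^{27}$, then $\rho(\C\Sigma_G)=\End V$ by
Lemma~\ref{L:interpolation}, and the claim is clear. So let $N\ge R^{27}$, and
condition on the event in Proposition~\ref{P:blocks}. Use $r\ell k$ of the new
elements for the random sums in \eqref{E:B}, and call the other ones
$h_1,\dots,h_k$. Put $b=\tilde e_0^2$, so that $0\le b\le I$ and
$\tr b\ge\eta N$. By Theorem~\ref{T:chernoff}, with conditional probability at
least $1/2$ we have both the conclusion of Proposition~\ref{P:gap} and
\begin{equation}\label{E:average}
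\frac1k\sum_{i=1}^k\rho(h_i)\,b\,\rho(h_i)^{-1}\ge\frac\eta2\,I .
\end{equation}
We show that these two facts make the determinant squarefree on
$L=\rho(\C\Sigma^6)$.

Let $\tilde B\in\rho(\C\Sigma^5)$ be obtained from $B$ by replacing every
$e_j$ with $\tilde e_j$. It is self-adjoint of norm at most $1/2$, and its
compression to $V'$ is within $\delta$ of $B|_{V'}$. Set
\[
a=I+\tilde B+\Lambda Q\in L,\qquad\Lambda>0 .
\]
This operator is positive definite. As $\Lambda\to\infty$, its inverse tends
to the inverse of the compression of $I+\tilde B$ to $V'$, extended by zero.
So we can fix $\Lambda$ such that
\[
\|\tilde e_0a^{-1}\tilde e_0-e_0(I+B)^{-1}e_0\|\le9\delta .
\]
The eigenvalues of $e_0(I+B)^{-1}e_0$ that are at least $\eta/16$ are simple,
and they differ pairwise by at least $(\eta/16)^22^{-8\ell^6}>18\delta$. By
Weyl's inequality, the eigenvalues of $\tilde e_0a^{-1}\tilde e_0$ that are at
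least $\eta/8$ are simple. The operator $a^{-1}b$ has the same characteristic
polynomial, so
\begin{equation}\label{E:simple-roots}
\text{every root $z\ge\eta/8$ of $\det(za-b)$ is simple.}
\end{equation}

Let $F$ be an irreducible factor of $\det|_L$. Choose
$\beta\in(\eta/8,\eta/4)$ such that $2\beta$ is not an eigenvalue of $b$. We
show that $F(za-b)$ has a root $z\ge\beta$. By \eqref{E:simple-roots} this
implies that $F^2$ does not divide $\det|_L$, which finishes the proof.

Suppose there is no such root. For large $z$ the operator $za-b$ is positive
definite, so Theorem~\ref{T:garding} gives $\beta a-b\in\mathcal C_F$. Adding
the positive definite operator $\beta(I-\tilde B+\Lambda Q)$, we get
$2\beta(I+\Lambda Q)-b\in\mathcal C_F$. For $0\le y\le\Lambda$ the operator
$2\beta(I+yQ)-b$ is invertible: it equals $2\beta-b$ on $V'$, and it is at
least $2\beta-\eta^2>0$ on $V'^\perp$. Hence $2\beta-b\in\mathcal C_F$, and so
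\[
\tau_F(b)<2\beta\deg F<(\eta/2)\deg F .
\]
On the other hand, Lemma~\ref{L:mult}, applied to $\rho(h_i)$ and
$b\rho(h_i)^{-1}$, shows that $\tau_F$ takes the value $\tau_F(b)$ on the left
side of \eqref{E:average}. Thus $\tau_F(b)\ge(\eta/2)\deg F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The group $G$ can be generated by at most $\ell$ elements. So by
Theorem~\ref{T:simple} there is a symmetric generating set $S_0$ of size
$\ell^{O(1)}$ such that $\cP_{S_0,\rho}$ is squarefree for all
$\rho\in\Irr G$. Put
\[
S=S_0^{16},\qquad \Delta=S^8,\qquad T=\Delta^4 .
\]
Then $|T|\le\ell^{O(1)}$. By Proposition~\ref{P:irreducible}, all the
polynomials $\cP_{S_0^2,\rho}$ with $\rho\in\Irr G$ are irreducible. Suppose
$\cP_{S,\rho}=\cP_{S,\pi}$ with $\rho,\pi\in\Irr G$.
Proposition~\ref{P:transfer}(2), applied to $S_0^2$, shows that $\pi$ factors
through the matrix algebra $\rho(\C[G])$. Hence $\pi$ is equivalent to $\rho$.
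Thus $S$, and with it $T$, is a Frobenius set. This proves (2) and (3).

We turn to (1). Let $\lambda'$ be the regular representation of $G'$, and let
$\varphi:\C T\to\C[G']$ be the linear map with $\varphi(t)=t'$. Both defining
polynomials are monic in $x_1$, so they are equal. Hence $|G|=|G'|$, and
$\lambda(a)$ and $\lambda'(\varphi(a))$ have the same characteristic polynomial
for all $a\in\C T$. In particular, $a^j$ and $\varphi(a)^j$ have the same
coefficient of the identity.

Polarizing this for $j=2$ shows that $(t^{-1})'=t'^{-1}$ and that
$t\mapsto t'$ is injective. Polarizing for $j=3$ shows that, for
$x,y,z\in T$, the coefficient of $z$ in $xy+yx$ equals that of $z'$ in
$x'y'+y'x'$. So $x'y'+y'x'=(xy)'+(yx)'$ whenever $x,y,xy,yx\in T$. Write
$a\circ b=ab+ba$, and say that the elements of $\C\Delta^j$ have degree at
most $j$. We have
$2(abc+cba)=(a\circ b)\circ c+(b\circ c)\circ a-(c\circ a)\circ b$. It follows
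that $\varphi$ preserves both $ab+ba$ and $abc+cba$, as long as the total
degree is at most $4$.

We now use an identity from the theory of Jordan homomorphisms \cite{JR}. For
$a,b\in\C\Delta$ put
\[
u(a,b)=\varphi(ab)-\varphi(a)\varphi(b),\qquad
v(a,b)=\varphi(ab)-\varphi(b)\varphi(a).
\]
Then
\begin{equation}\label{E:jordan}
u(a,b)\,v(a,b)=\varphi(abab)-\varphi(ab\cdot b\cdot a+a\cdot b\cdot ab)
+\varphi(ab^2a)=0 .
\end{equation}
On $\Delta\times\Delta$ the values of $u$ and $v$ are differences of two group
elements. A product $(g_1-g_2)(h_1-h_2)$ of two nonzero such differences is
nonzero, because the term $g_1h_1$ cannot cancel.

Suppose $v(x,y)\ne0$ for some $x,y\in\Delta$. Then $u(x,y)=0$. Polarizing
\eqref{E:jordan} in one variable at a time gives $u(x,w)=u(z,y)=0$ for all
$z,w\in\Delta$. Polarizing in both then gives $u(z,w)v(x,y)=0$, so $u(z,w)=0$.
Thus one of $u$, $v$ vanishes identically. Replacing every $t'$ by $t'^{-1}$
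does not change $D(T')$, and it interchanges the two cases. So we may assume
that $(xy)'=x'y'$ for all $x,y\in\Delta$.

Now $(s_1\cdots s_8)'=s_1'\cdots s_8'$ for $s_i\in S$, so
Proposition~\ref{P:transfer}(2) applies to $\lambda$ and $A_s=\lambda'(s')$.
It yields a homomorphism $f:G\to G'$ that agrees with $\varphi$ on $\Delta$
and satisfies $\tr\lambda'(f(g))=\tr\lambda(g)$. Hence $f$ is injective, and
therefore an isomorphism. Finally, let $t\in T$, and let $a\in\C\Delta$ be
invertible. Differentiating the two determinants at $a$ in the direction $t$
gives
\[
\tr\lambda'\bigl(f(a)^{-1}t'\bigr)=\tr\lambda(a^{-1}t)
=\tr\lambda'\bigl(f(a)^{-1}f(t)\bigr).
\]
The elements $a^{-1}$ span $\C[G]$ by Proposition~\ref{P:transfer}(1). So
$t'=f(t)$.
\end{proof}

\section{Example: Coxeter groups of types $A$, $B$ and $D$}\label{S:coxeter}

This section is independent of Sections~\ref{S:products}--\ref{S:proofs}. We
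add one generator at a time, using the following integrality condition.

\begin{lemma}\label{L:integer}
Let $J\le H<G$, and let $S_J\subseteq S_H$ be Frobenius sets for $J$ and $H$.
Suppose $G$ is generated by $H$ and an involution $t$ that centralizes $J$.
Let $\rho\in\Irr G$ act on $V$, with $V|_H$ multiplicity free, and suppose
$\cP_{S_H\cup\{t\},\rho}$ is reducible. Then there are an orthogonal
projection $\Pi$ commuting with $H$, and $\mu\in\Irr J$, with the following
property. On $M=\Hom_J(\mu,V)$ the projections $\Pi$ and $(1+t)/2$ do not
commute, and the trace of their product is an integer. In particular
$\dim M\ge4$.
\end{lemma}

\begin{proof}
Let $F$ be a proper factor. On $\C S_H$ it is the product of the polynomials
$\cP_{S_H,\nu}$ over a nonempty proper set of constituents $\nu$ of $V|_H$.
Let $\Pi$ project onto their sum. Since $\rho$ is irreducible, $\Pi$ does not
commute with $t$. Both commute with $J$, so they fail to commute on some
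$M=\Hom_J(\mu,V)$.

Choose a self-adjoint $a_0\in\C S_J$ with simple spectrum on the direct sum of
all members of $\Irr J$. Let $z_0$ be an eigenvalue of $\mu(a_0)$. The
$z_0$-eigenspace of $\rho(a_0)$ is identified with $M$. For $a$ near $a_0$,
let $p(a)$ be the spectral projection of $\rho(a)$ for the eigenvalues near
$z_0$. Let $m$ be the number of roots of $F(z-a)$ near $z_0$, and let
$\sigma(a)$ be their sum. The function $\sigma$ is holomorphic.

Suppose that $a\in\C S_H$ is self-adjoint and has simple spectrum on $V$. Then
these roots are the eigenvalues of $a$ on the range of $\Pi p(a)$. So
$m=\tr\Pi p(a)$, and by first order perturbation theory the derivative of
$\sigma$ at $a$ in the direction $t$ is $\tr\bigl(\Pi p(a)\rho(t)\bigr)$. Such
$a$ accumulate at $a_0$, so both formulas hold at $a_0$ too. But $t$ commutes
with $a_0$, so the eigenvalues of $a_0+yt$ near $z_0$ are $z_0\pm y$. The
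derivative at $a_0$ is therefore a sum of $m$ signs. Thus, on $M$,
\begin{equation}\label{E:parity}
\tr(\Pi t)\in\tr\Pi+2\mathbb Z ,
\end{equation}
which is the asserted integrality.

Integrality and noncommutativity both persist when a projection is replaced by
its complement. If $\dim M\le3$, we may thus assume that both projections have
rank one. Since they do not commute, the trace of their product lies strictly
between $0$ and $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:coxeter}]
Realize $G=G_n$ as the group of permutations, signed permutations, or even
signed permutations of $n$ letters. By \cite{CST,LW}, inequivalent
representations have distinct polynomials $\cP_{T,\rho}$. We prove by
induction on $n$ that $T$ is a Frobenius set. The abelian cases are trivial.
In type $D$ we start from $D_2=A_1\times A_1$ and $D_3=A_3$. For the inductive
step, suppose $\cP_{T,\rho}$ is reducible, and apply Lemma~\ref{L:integer}
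with $H=G_{n-1}$, $J=G_{n-2}$ and $t=(n-1,n)$. We use the standard branching
rules and Young's orthogonal form, see \cite{GP}.

In types $A$ and $B$ the irreducible representations are indexed by partitions
and by pairs of partitions. Restriction removes one box in all possible ways.
So $V|_H$ is multiplicity free and $\dim M\le2$, contrary to the lemma.

In type $D$, the representations $V(\alpha,\beta)$ and $V(\beta,\alpha)$ of
$B_n$ have the same restriction to $D_n$. It is irreducible if
$\alpha\ne\beta$. If $\alpha=\beta$ it splits into two inequivalent halves,
which have the same restriction to $D_{n-1}$. The branching rule for $B_n$
shows again that $V|_H$ is multiplicity free. It also shows that $\dim M\le4$,
and that $\dim M\le2$ when $V$ is a half.

So we have $V=V(\alpha,\beta)$ and $\mu=V(\gamma,\delta)$, with
$\alpha\ne\beta$ and $\gamma\ne\delta$. Moreover $M=M_1\oplus M_2$, where
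$M_1$ and $M_2$ are the multiplicity spaces of $V(\gamma,\delta)$ and
$V(\delta,\gamma)$ for $B_{n-2}$, each of dimension two. Both $\alpha$ and
$\beta$ contain $\gamma\cup\delta$, and
$|\alpha|+|\beta|=|\gamma|+|\delta|+2$. After renaming, this forces
$\gamma\subset\delta=\beta\subset\alpha$, each inclusion adding one box.

In Young's orthonormal basis, $t$ has diagonal entries $1/d$ and $-1/d$ on
$M_1$, where $d$ is an axial distance and $|d|\ge2$. It has zero diagonal on
$M_2$, where the two boxes lie in different diagrams. One basis vector
$y_i$ of each $M_i$ comes from the constituent $V(\beta,\beta)$ for $B_{n-1}$.
Choose the sign of $d$ so that $y_1$ has the entry $1/d$. The two halves of
$V(\beta,\beta)$ give two orthogonal lines in the span of $y_1$ and $y_2$.
These lines are interchanged by an element of $B_{n-2}\setminus D_{n-2}$,
which acts on $M_1$ and $M_2$ by opposite signs. So they are spanned by
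vectors $y_1\pm\omega y_2$ with $|\omega|=1$.

Consequently, in an orthonormal basis of $M$ adapted to the constituents of
$V|_H$, the diagonal entries of $t$ are
\[
\frac1{2d},\qquad\frac1{2d},\qquad-\frac1d,\qquad0 .
\]
In this basis $\Pi$ is a coordinate projection of rank $1$, $2$ or $3$. A sum
of one or three of the entries has modulus at most $1/2$, so it is not an odd
integer. A sum of two of them is $\pm1/d$ or $\pm1/(2d)$, so it is not an
integer. This contradicts \eqref{E:parity}.
\end{proof}

\end{document}
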